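\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\MSpin}{\mathrm{MSpin}}

\title[Bundles of corank at most four on projective spaces]
{Enumerating complex vector bundles of corank at most four on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
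For $c=2,3,4$ and every $n\geq c$, we count the complex rank $n$ topological
vector bundles on $\CP^{n+c}$ with given Chern classes, and we prove that the
Schwarzenberger condition is the only obstruction to their existence. This
extends results of Opie for $c=1$ and of Hu and Opie for $c=2$ and $n$ odd. For
any $c\leq n$ we find the $p$-part of the count at each odd prime with
$p(p-1)>c$. An example in corank $3$ answers a divisibility question of Hu and
Opie in the negative.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Chern classes determine a complex vector bundle on $\CP^m$ up to stable
isomorphism. If the rank $n$ is less than $m$, a stable class may have several
rank $n$ representatives, or none. We call $c=m-n$ the \emph{corank}.

\begin{q}\label{q:main}
How many isomorphism classes of rank $n$ topological bundles on $\CP^{n+c}$
have given Chern classes $a_1,\ldots,a_n\in\Z$?
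\end{q}

For the answer to be nonzero, the list $a_1,\ldots,a_n,0,\ldots,0$ must satisfy
the Schwarzenberger condition $S_{n+c}$, recalled in Appendix~\ref{app}. Opie
\cite{O1} answered Question~\ref{q:main} for $c=1$, generalizing a theorem of
Atiyah and Rees \cite{AR}. Hu and Opie \cite{HO} answered it for $c=2$ and $n$
odd. They also proved existence for $c=2$ when $n$ and $a_1$ are even, leaving
open the case of even $n\geq4$ and odd $a_1$.

We answer the question in coranks $2$, $3$ and $4$ throughout the
\emph{metastable range} $n\geq c$. The statement uses the following notation.

\begin{defn}\label{def:I}
Let $\phi_c(n,\vec a)$ be the number in Question~\ref{q:main}. Put $m=n+c$,
write $1+a_1x+\cdots+a_nx^n=\prod_{l=1}^n(1+\delta_lx)$, and set
\[
F(x,y)=\Big(\frac{x}{e^x-1}\Big)^{m+1}
\prod_{l=1}^n\frac{e^{y+\delta_lx}-1}{y+\delta_lx}\in\Q[[x,y]].
\]
Let $I_c(n,\vec a)$ be the order of the subgroup of $(\Q/\Z)^{c+1}$ generated by
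the coefficient vectors of the degree $c$ parts of the series
$(e^x-1)^i(e^y-1)^jF$, for $i,j\geq0$ and $i+j<c$.
\end{defn}

\begin{thm}\label{main}
Let $2\leq c\leq4$, $n\geq c$ and $\vec a\in\Z^n$.
\begin{enumerate}
\item[(i)] $\phi_c(n,\vec a)\neq0$ if and only if $a_1,\ldots,a_n,0,\ldots,0$
satisfy $S_{n+c}$.
\end{enumerate}
Suppose that this condition holds.
\begin{enumerate}
\item[(ii)] In corank $2$,
\[
\phi_2(n,\vec a)=\gcd(3,n,a_1,a_2)\cdot
\begin{cases}
\gcd(4,\frac{n+3}2,2a_1+a_2)&n\text{ odd},\\
\gcd(4,a_1+\frac n2,a_2)&n\text{ even},\ a_1\text{ even},\\
1&n\text{ even},\ a_1\text{ odd}.
\end{cases}
\]
\item[(iii)] Let $\tau=3$ if $n\equiv a_1\equiv a_2\equiv0\pmod3$, or if
$n\equiv2$ and $a_2\equiv a_1^2\pmod3$. Let $\tau=1$ otherwise. Then
\[
\phi_3(n,\vec a)=\tau\cdot
\begin{cases}
\gcd(4,a_2+\frac{n-1}2a_1^2)&n\text{ odd},\\
\gcd(4,\frac n2+2)&n\text{ even},\ a_1\text{ odd},\\
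2\gcd(4,a_1,a_2)&n\equiv0\ (8),\ a_1\text{ even},\ a_2\text{ even},\\
8&n\equiv4\ (8),\ a_1\equiv0\ (4),\ a_2\text{ even},\\
\gcd(4,a_2)^2&n\equiv4\ (8),\ a_1\equiv2\ (4),\ a_2\text{ even},\\
1&\text{otherwise}.
\end{cases}
\]
\item[(iv)] In corank $4$,
\[
\phi_4(n,\vec a)=\frac{24^3\cdot240}{I_4(n,\vec a)}\cdot
\begin{cases}
2&n\text{ even},\ a_1\text{ odd},\\
1&n\equiv0\ (4),\ a_1\text{ even},\ a_2\text{ odd},\\
1&n\equiv1\ (4),\ a_2\text{ odd},\\
1/2&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{thm}

Together with \cite{O1} and Switzer's results in rank $2$ \cite{Sw}, this
completes the enumeration of bundles of all ranks on $\CP^6$.

Our second theorem applies in every corank. Given a prime $p$, let
$\langle k\rangle\in\{0,\ldots,p-1\}$ be the residue of $k$, and set
\[
N_i=n-\sum_{l=1}^n(\delta_l-i)^{p-1}\in\Z,\qquad
\sigma_p=\langle m+1\rangle+\sum_{i=0}^{p-1}\langle-N_i\rangle .
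\]

\begin{thm}\label{odd}
Let $1\leq c\leq n$ and suppose $\phi=\phi_c(n,\vec a)\neq0$. The bundles counted
by $\phi$ form a torsor for a finite abelian group $G$ that depends only on
$c,n,a_1,\ldots,a_c$. Let $p$ be an odd prime with $c<p(p-1)$.
\begin{enumerate}
\item[(i)] $v_p(\phi)=\sum_{j\geq1}\max\{0,c+1-j(p-1)\}-v_p(I_c(n,\vec a))$.
In particular, $p\nmid\phi$ if $c<p-1$.
\item[(ii)] If $c\geq p-1$, then $G/pG$ has dimension
$r=\max\{0,(c+1-\sigma_p)/p\}$. Thus $p^r$ divides $\phi$, and $p$ divides
$\phi$ exactly when $\sigma_p\leq c$. If also $c\leq2p-3$, then $v_p(\phi)=r$.
\end{enumerate}
\end{thm}

Hu and Opie \cite[\S1]{HO} ask three questions about the metastable range: whether
Chern classes are the only obstruction to existence, whether there is a closed
formula for the count, and whether a nonzero $\phi_c(n,\vec a)$ always divides
$\phi_c(n,\vec0)$. Theorem~\ref{main} addresses the first two for $c\leq4$. Part
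(iii) shows that the answer to the third is no.

\begin{cor}
On $\CP^7$ there are exactly $8$ rank $4$ bundles with vanishing Chern classes,
and exactly $16$ with the Chern classes of $\mathcal O(2)\oplus\mathcal O^3$.
\end{cor}

\begin{rmk}
We do not settle the whole metastable range. For $c\geq5$, both existence and
enumeration remain open at the prime $2$ and at the odd primes with
$p(p-1)\leq c$.
\end{rmk}

\subsection{Other related work}
More is known when $\vec a=\vec0$. Hu \cite{Hu} identified $\phi_c(n,\vec0)$ with
the order of a group of stable maps $\CP^m\to\Sigma\CP^\infty_n$ and computed it
for $c\leq2$. Part (ii) of Theorem~\ref{main} agrees with his table as reproduced
in \cite{HO}. Chatham, Hu and Opie \cite{CHO} treated $\vec a=\vec0$ in corank
$3$. They also proved $p$-divisibility results for $\vec a=\vec0$, in a longer
range of coranks than that of Theorem~\ref{odd}. Rank $3$ bundles on $\CP^5$ are
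classified in \cite{O2}.

The papers \cite{O1,HO} use Moore--Postnikov towers. We use the stable
cohomotopy Euler class, a classical tool for finding independent sections of a
bundle \cite{CJ,Ko}. Proposition~\ref{prop:euler} is an instance of that theory,
and a twisted form of Hu's identification. The use of the image of $J$ is modelled
on the study of stunted projective spaces, as in \cite{CK}.

\subsection{Outline}
Section~\ref{sec:thom} reduces Question~\ref{q:main} to two homotopy groups of a
Thom spectrum over $\CP^\infty\times\CP^\infty$. Section~\ref{sec:low} compares
these groups with spin bordism. Section~\ref{sec:count} proves Theorem~\ref{odd}
and the formulas in Theorem~\ref{main}, assuming existence.
Section~\ref{sec:exist} proves existence, using two consequences of the
Schwarzenberger condition that are derived in Appendix~\ref{app}.

\subsection{Notation and conventions}
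\begin{itemize}
\item $\B=\CP^\infty\times\CP^\infty$. The hyperplane bundles on its factors are
$L$ and $H$, with first Chern classes $x$ and $y$.
\item A stable class on $\CP^m$ is written as a finite sum $V=\sum_kn_kL^k$ with
$k,n_k\in\Z$, of virtual rank $n=\sum n_k$. Its Chern classes are regarded as
integers. Given a prime $p$, we put $\bar n_i=\sum_{k\equiv i\,(p)}n_k$.
\item Thom spectra are shifted so that the Thom class $U$ has degree $0$, unless
they are written in the form $Y^\xi$.
\item $bo$ and $bu$ are the connective $K$-theory spectra, $\mathbb S$ is the
sphere spectrum, and $\A$ is the mod $2$ Steenrod algebra.
\end{itemize}

\section{A Thom spectrum for lifts along $BU(n)\to BU$}\label{sec:thom}

Let $V=\sum n_kL^k$ have rank $n\geq0$, and let $m=n+c$ with $c\geq1$. Put
\[
W=V\otimes H-(m+1)L,
\]
and let $T=T(V,m)$ be the Thom spectrum of $W$ over $\B$. It has $i+1$ cells in
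dimension $2i$ and no odd cells.

Choose $N>c$. On $\CP^m$ the class $V+N$ is represented by a bundle $E$ of rank
$n+N$. Let $Y=\CP^m\times\CP^{N-1}$. Then $E\otimes H-TY=W+2$ in $K(Y)$. Atiyah
duality identifies the spectrum of sections of the fibrewise sphere
$S^{E\otimes H}$ over $Y$ with $Y^{W+2}$. Since $Y$ contains the $2c$-skeleton of
$\B$, the map
\begin{equation}\label{eq:dual}
Y^{W+2}\longrightarrow\B^{W+2}=\Sigma^{2-2c}T
\end{equation}
is an isomorphism on $\pi_0$ and $\pi_1$. The zero section therefore defines an
Euler class
\[
e(V,m)\in\pi_{2c-2}T.
\]
Geometrically, this is the bordism class of the zero locus of a generic section
of $E\otimes H$. It does not depend on $N$, because $\CP^{N-1}\subset\CP^N$ is the
zero locus of a section of $H$.

\begin{prop}\label{prop:euler}
\begin{enumerate}
\item[(i)] For $0\leq j<c$, the class $x^{c-1-j}y^jU$ takes the value
$\pm c_{n+1+j}(V)$ on $e(V,m)$.
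\item[(ii)] Suppose that $V-V'$ is a sum of line bundles and that $m'\geq m$. Let
$c'=m'-\operatorname{rank}V'$. The natural map
$T(V',m')\to\Sigma^{2(c'-c)}T(V,m)$ takes $e(V',m')$ to $e(V,m)$.
\item[(iii)] Let $c\leq n$. Then $V$ has a rank $n$ representative on $\CP^m$ if
and only if $e(V,m)=0$. In that case the isomorphism classes of representatives
form a torsor for $\pi_{2c-1}T$.
\end{enumerate}
\end{prop}

\begin{proof}
The zero locus is Poincar\'e dual in $Y$ to $\sum_ic_i(V)x^iy^{n+N-i}$, which
gives (i). The map in (ii) intersects a bordism class with the zero locus of a
generic section of $(V-V')\otimes H\oplus(m'-m)L$. The second summand cuts out
$\CP^m\subset\CP^{m'}$, and (ii) follows.

For (iii), note that $\pi_1\operatorname{Map}(\CP^m,BU(n+N))=K^{-1}(\CP^m)=0$ at
every basepoint. So isomorphism classes of representatives correspond to homotopy
classes of sections of the bundle of isometric embeddings $\C^N\to E$.

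An isometric embedding restricts to an $S^1$-equivariant map of unit spheres. We
claim that the resulting map
\[
U(n+N)/U(n)\longrightarrow\operatorname{Map}_{S^1}\big(S(\C^N),S(\C^{n+N})\big)
\]
is $(4n+1)$-connected. Restriction to $\C^{N-1}$ fibres both sides over the
corresponding spaces for $(n+1,N-1)$. On fibres the map is the iterated suspension
$S^{2n+1}\to\Omega^{2N-2}S^{2n+2N-1}$, which is $(4n+1)$-connected. The claim
follows by induction on $N$.

Since $2m\leq4n$, representatives of $V$ correspond to homotopy classes of
sections of the sphere bundle of $E\otimes H$ over $Y$. The map from the fibre
$S^{2n+2N-1}$ to its stabilization is $(4n+4N-3)$-connected, and
$\dim Y<4n+4N-3$. Hence these sections correspond to homotopy classes of stable
null-homotopies of the Euler class. Now apply \eqref{eq:dual}.
\end{proof}

We record some characteristic classes, for $V$ with $c_1(V)=a_1$ and $c_2(V)=a_2$:
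\begin{equation}\label{eq:classes}
\begin{aligned}
c_1(W)&=(a_1-m-1)x+ny,\\
p_1(W)&=(a_1^2-2a_2-m-1)x^2+2a_1xy+ny^2,\\
c_2(W)&=\Big(a_2-(m+1)a_1+\tbinom{m+2}2\Big)x^2
+\big((n-1)a_1-n(m+1)\big)xy+\tbinom n2y^2 .
\end{aligned}
\end{equation}
We call a cohomology class \emph{even} if it is divisible by $2$. When $c=4$, the
class $c_1(W)$ is even exactly when $n$ is even and $a_1$ is odd. Also when $c=4$,
the class $c_2(W)$ is even exactly when
\begin{equation}\label{eq:special}
a_2\text{ is odd, and either }n\equiv1\ (4),\text{ or }n\equiv0\ (4)
\text{ and }a_1\text{ is even}.
\end{equation}
These two situations are disjoint.

\section{The homotopy of $T$ through dimension $6$}\label{sec:low}

In this section $W$ may be any virtual complex bundle on $\B$, with Thom spectrum
$T$. Choose a basis $s,t$ of $H^2(\B;\Z)$ such that $c_1(W)\equiv0$ or
$c_1(W)\equiv s\pmod2$.

\begin{lemma}\label{lem:bo}
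The differential $\Sq^2$ on $H^*(T;\F_2)$ has no homology in positive degrees. The
group $bo_kT$ is zero for $k=3,5,7$ and torsion-free for $k=4,6,8$.
\end{lemma}

\begin{proof}
Up to a shift, the complex is $\F_2[s]\otimes\F_2[t]$ or
$s\F_2[s]\otimes\F_2[t]$, so the first assertion follows from the K\"unneth
formula. For $k=3,5,7$, the only term of total degree $k$ in the
Atiyah--Hirzebruch spectral sequence is $H_{k-1}(T;\pi_1bo)$. The $d_2$
differentials entering and leaving it are dual to $\Sq^2$, so $bo_kT=0$. Finally,
$bu_kT$ is torsion-free, and the kernel of $bo_kT\to bu_kT$ is
$\eta\cdot bo_{k-1}T$.
\end{proof}

The group $\MSpin_kT$ is the bordism group of closed $k$-manifolds $M\to\B$ with a
spin structure on $TM\oplus W$. For $k\leq7$ it equals $bo_kT$ \cite{ABP}.

\begin{prop}\label{prop:low}
\begin{enumerate}
\item[(i)] The torsion subgroup of $\pi_2T$ has order at most $2$, and is zero
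unless $c_1(W)$ is even. The group $\pi_4T$ is torsion-free.
\item[(ii)] The torsion subgroup of $\pi_6T$ is generated by $\nu^2$ on the bottom
cell. This class is nonzero if and only if $c_2(W)$ is even.
\item[(iii)] For $c=2,3$, the group $\pi_{2c-1}T$ is the cokernel of
\[
\MSpin_{2c}T\to H_{2c-4}(\B;\Z),\qquad[M]\mapsto\tfrac12p_1(TM\oplus W)\cap[M].
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bar M$ be the cofibre of $\mathbb S\to\MSpin$. Its homotopy groups in
degrees at most $7$ are $\pi_4=\Z$ and $\pi_7=\Z/2$. The first is detected by
$p_1/2$. The connecting map takes their generators to $\nu$ and $\nu^2$. Thus
$\nu$ acts nontrivially on $\pi_4\bar M$, and the $k$-invariant is $\Sq^4$. It
follows that
\[
\bar M_3T=\bar M_5T=0,\qquad \bar M_4T=H_0T,\qquad \bar M_6T=H_2T,
\]
and that $\bar M_7T$ is the cokernel of the map $H_4(T;\Z)\to H_0(T;\F_2)$ dual to
$\Sq^4$. We have $\Sq^4U=c_2(W)U$.

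Now use the long exact sequence of $T\to\MSpin\wedge T\to\bar M\wedge T$ and
Lemma~\ref{lem:bo}. For $\pi_2$, note that the torsion of $bo_2T$ is
$\eta\cdot bo_1T$, and that $bo_1T$ is $\Z/2$ if $c_1(W)$ is even and zero
otherwise.
\end{proof}

\begin{prop}\label{prop:present}
Write $p_1(W)=\alpha s^2+\beta st+\gamma t^2$. If $c_1(W)$ is even, then
\begin{align*}
\pi_3T&\cong\Z/\gcd(24,\alpha,\tfrac\beta2,\gamma),\\
\pi_5T&\cong(\Z/12)^2\big/\big\langle(\tfrac\alpha2+2,0),\ (0,\tfrac\gamma2+2),\
(\beta,\alpha),\ (\tfrac{\beta+\gamma}2,\tfrac{\alpha+\beta}2)\big\rangle .
\end{align*}
If $c_1(W)\equiv s\pmod2$, then
\begin{align*}
\pi_3T&\cong\Z/\gcd(12,\tfrac{\alpha+3}2,\gamma,\tfrac{\beta+\gamma}2),\\
\pi_5T&\cong(\Z/24\oplus\Z/12)\big/\big\langle(\alpha+1,0),\
(\tfrac\beta2,\tfrac{\alpha+3}2),\ (\gamma,\beta+6),\
(0,\tfrac\gamma2+2)\big\rangle .
\end{align*}
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:low}(iii), writing monomials for the corresponding
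characteristic numbers of $M$.

In dimension $4$ the map is
$\frac12(3\operatorname{sign}M+\alpha s^2+\beta st+\gamma t^2)$. In the first case
$M$ is spin, so $16$ divides the signature and $s^2,t^2$ are even. A K3 surface
and $S^2\times S^2$ show that there are no other constraints. In the second case
$s$ is characteristic, so $\operatorname{sign}M\equiv s^2\pmod8$ and
$st\equiv t^2\pmod2$. The lattice defined by these congruences is generated by
$\CP^2$ with $(s,t)=(1,0),(3,0),(1,1),(1,-1)$. This gives both formulas for
$\pi_3T$.

In dimension $6$, write $p_1=p_1(TM)$. The map has components
\[
\tfrac12(p_1s+\alpha s^3+\beta s^2t+\gamma st^2),\qquad
\tfrac12(p_1t+\alpha s^2t+\beta st^2+\gamma t^3).
\]
The index theorem gives $z^3\equiv p_1z\pmod{48}$ for every $z\in\Z\{s,t\}$
congruent to $c_1(W)$ modulo $2$. Conversely, by Jupp's theorem \cite{Ju}, every
symmetric trilinear form and linear form on $\Z^2$ satisfying these congruences
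are realized as the cup form and $p_1$ of a smooth closed simply connected
$6$-manifold with $H^2=\Z^2$ and the prescribed $w_2$.

In the first case the congruences amount to
\[
p_1s\equiv4s^3\ (24),\qquad p_1t\equiv4t^3\ (24),\qquad s^2t\equiv st^2\ (2).
\]
In the second they amount to
\[
p_1s\equiv s^3\ (48),\qquad p_1t\equiv3s^2t+6st^2+4t^3\ (24),\qquad
s^3\equiv st^2\equiv0\ (2).
\]
Evaluating the map on the evident bases of these two lattices gives the listed
relations.
\end{proof}

\section{The number of representatives of a stable class}\label{sec:count}

Assume now that $c\leq n$ and that $V$ has Chern classes
$a_1,\ldots,a_n,0,\ldots,0$ on $\CP^m$. Let $G=\pi_{2c-1}T$. This group is finite
because $T$ has only even cells. It depends only on the $2c$-skeleton of $T$, and
hence only on $c,n,a_1,\ldots,a_c$. By Proposition~\ref{prop:euler}, $\phi=|G|$
whenever $\phi\neq0$. This proves the first assertion of Theorem~\ref{odd}.

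The Chern character embeds $bu_{2c}T$ in $\bigoplus_{i\leq c}H_{2i}(T;\Q)$. The
image is the lattice dual to $K^0$ of the $2c$-skeleton of $T$. The Chern
character of the latter group has basis $(e^x-1)^i(e^y-1)^jF\cdot U$, for
$i+j\leq c$. Therefore
\begin{equation}\label{eq:index}
bu_{2c}T\cap H_{2c}(T;\Q)\text{ is a subgroup of index }I_c\text{ in }H_{2c}(T;\Z).
\end{equation}

We also use an elementary formula. Let $\Lambda'\subset\Lambda$ be lattices over
$\Z_{(p)}$ or $\Z_p$. Let $\theta\colon\Lambda\to\Lambda'$ be injective on
$\Lambda'$, with kernel $\Lambda_0$. Then
\begin{equation}\label{eq:det}
|\operatorname{coker}\theta|=
p^{v_p(\det\theta|_{\Lambda'})}\big/[\Lambda:\Lambda_0\oplus\Lambda'],
\end{equation}
because the denominator equals $[\theta\Lambda:\theta\Lambda']$.

\subsection{Odd primes}
Complete at an odd prime $p$ with $c<p(p-1)$. Let $q=\zeta(1+p)$, where $\zeta$ is
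a primitive $(p-1)$-st root of unity. Let $j$ be the fibre of
$\theta=\psi^q-1\colon bu\to bu\langle2\rangle$. The fibre of $\mathbb S\to j$ has
no homotopy below degree $2p^2-2p-2$, the degree of $\beta_1$ \cite{Ra}. So the
$p$-part of $G$ is
\[
j_{2c-1}T=\operatorname{coker}\big(\theta\colon\Lambda\to\Lambda'\big),\qquad
\Lambda=bu_{2c}T,\quad\Lambda'=bu\langle2\rangle_{2c}T .
\]

\begin{proof}[Proof of Theorem~\ref{odd}(i)]
The map $\theta$ acts on $H_{2c-2i}(T;\Q_p)$, which has dimension $c+1-i$, as
$q^i-1$. For $1\leq i\leq c$ this number has valuation $1$ if $p-1$ divides $i$,
and $0$ otherwise. Also $\Lambda/\Lambda'=H_{2c}T$. Apply \eqref{eq:index} and
\eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}(ii)]
Let $K=K^0(T;\Z_p)$, and let $K_i\subset K$ consist of the classes that vanish on
the $(2i-2)$-skeleton. Transposing $\theta$ identifies
$\operatorname{Hom}(G,\F_p)$ with the space of $q^{-c}\psi^q$-invariants in
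$K/(p,K_{c+1})$, taken modulo the image of $K_c$.

Use the coordinate on the multiplicative formal group with logarithm
$\sum X^{p^i}/p^i$, so that $K^0(\B;\Z_p)=\Z_p[[X,Y]]$. Identify the Thom class
with the product of the Euler classes of the line bundles in $W$, each raised to
its multiplicity. This embeds $K/p$ in $\F_p(t)((X))$, where $t=Y/X$. Filtering by
total degree in $X$ and $Y$, the associated graded module is
\begin{equation}\label{eq:gr}
X^{-m-1}\prod_{i=0}^{p-1}(Y+iX)^{\bar n_i}\cdot\F_p[X,Y].
\end{equation}
The submodule $K_i$ starts in degree $i-c-1$. The operator $q^{-c}\psi^q$ becomes
$q$ times the substitution of the $q$-series of $X$ and $Y$. We therefore want the
invariants modulo terms of degree $\geq0$, and we disregard those of degree $-1$.

The factor $\zeta$ of $q$ acts semisimply and the factor $1+p$ acts unipotently,
so an invariant is fixed by both. Since $[\zeta]X=\zeta X$, it has the form
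$f=f_0+f_1+\cdots$, with $f_0\neq0$ and $f_i$ homogeneous of degree
$-1-(k-i)(p-1)$. Here $1\leq k\leq c/(p-1)<p$. From the logarithm,
$[1+p]X=X+X^p-X^{2p-1}+\cdots$. Put
\[
D=X^p\partial_X+Y^p\partial_Y,\qquad D'=X^{2p-1}\partial_X+Y^{2p-1}\partial_Y .
\]
Then $1+p$ acts as $1+D+(\frac12D^2-D')+\cdots$. Invariance gives $Df_0=0$. If
$k\geq2$, it also gives $Df_1=D'f_0$.

For any rational function $\varphi$ and any integer $l$,
\begin{equation}\label{eq:D}
D\big(X^{pl}\varphi(t)\big)=X^{pl+p-1}(t^p-t)\varphi'(t).
\end{equation}
The form $\Delta=X^pY-XY^p$ satisfies $D\Delta=0$ and
$D'\Delta=-(XY)^{p-1}\Delta$. The degree of $f_0/\Delta^{k-1}$ is divisible by
$p$, so \eqref{eq:D} shows that $f_0=\Delta^{k-1}g^p$ for some $g$.

Suppose that $k\geq2$. Then $D(f_1/f_0)=(1-k)(XY)^{p-1}$. Writing
$\Delta f_1/f_0=X^{2p}\varphi(t)$, we obtain $\varphi'=(k-1)t^{p-1}$ from
\eqref{eq:D}. This is impossible, since $t^{p-1}$ is not a derivative in
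characteristic $p$. Hence $k=1$. In this case $Df_0=0$ is the only condition.

So $\dim G/pG$ is the dimension of the space of $p$-th powers of degree $-p$ in
\eqref{eq:gr}. Since $p-1\leq m$, we have $\sum n_kk^i=\sum\delta_l^i$ for
$i\leq p-1$, and so $\bar n_i\equiv N_i\pmod p$. A $p$-th power in \eqref{eq:gr}
is the product of the generator, the form
$X^{\langle m+1\rangle}\prod(Y+iX)^{\langle-N_i\rangle}$, and the $p$-th power of a
polynomial. In degree $-p$ that polynomial has degree $(c+1-\sigma_p)/p-1$. This
gives the stated dimension.

If $c\leq2p-3$, the only nonzero $p$-primary stem in degrees $1,\ldots,2c-1$ is
$\Z/p\{\alpha_1\}$. The Atiyah--Hirzebruch spectral sequence then shows that $p$
kills the $p$-part of $G$.
\end{proof}

\subsection{Coranks $2$ and $3$}
\begin{proof}[Proof of Theorem~\ref{main}(ii) and (iii), given (i)]
By Theorem~\ref{odd}, only the primes $2$ and $3$ contribute. The $3$-part is $3$
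if $\sigma_3=c-2$, and is $1$ otherwise. Modulo $(3,x^3)$ we have
$c(V)\equiv\prod(1+ix)^{N_i}$. For $c=2$, the condition $\sigma_3=0$ says that
$n\equiv a_1\equiv a_2\equiv0$. For $c=3$, there are two ways to have
$\sigma_3=1$. Either $n\equiv a_1\equiv a_2\equiv0$, or $n\equiv2$ and
$c(V)\equiv(1+ix)^{-1}$ for some $i$. The last congruence means $a_2\equiv a_1^2$.

For the $2$-part, we localize at $2$ and substitute \eqref{eq:classes} into
Proposition~\ref{prop:present}. We use $a^2/2\equiv a\pmod4$ for even $a$. We may
also tensor with $L$, which preserves the count and replaces $(a_1,a_2)$ by
\begin{equation}\label{eq:twist}
\big(a_1+n,\ a_2+(n-1)a_1+\tbinom n2\big).
\end{equation}

\emph{Corank $2$.} If $n$ is even and $a_1$ is odd, then $c_1(W)$ is even. With
$(s,t)=(x,y)$ the number $\beta/2=a_1$ is odd, so the group is zero.

If $n$ and $a_1$ are even, take $(s,t)=(x,y)$. The order is
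\[
\gcd\big(4,\tfrac12(a_1^2-2a_2-n),n,a_1+\tfrac n2\big)=\gcd(4,a_1+\tfrac n2,a_2).
\]

If $n$ is odd and $a_1$ is even, take $(s,t)=(y,x)$. Then $\alpha=n$,
$\beta\equiv0\pmod4$ and $\frac{\beta+\gamma}2\equiv-a_2-\frac{n+3}2\pmod4$. The
order is $\gcd(4,\frac{n+3}2,a_2)$. If $n$ and $a_1$ are odd, apply
\eqref{eq:twist} and note that $(n-1)a_1+\binom n2\equiv2a_1$ modulo
$\gcd(4,\frac{n+3}2)$.

\emph{Corank $3$.} Suppose first that $a_1$ is odd. Take $(s,t)=(x,y)$ if $n$ is
even, and $(s,t)=(y,x)$ if $n$ is odd. Then $c_1(W)\equiv s$ and $\beta/2$ is odd,
so the second relation eliminates the first generator. Both $\beta+6$ and
$(\alpha+1)(\alpha+3)/2$ are divisible by $4$. What remains is a cyclic group of
order
\[
\gcd\big(4,\tfrac\gamma2+2,\gamma\tfrac{\alpha+3}2\big)=\gcd(4,\tfrac\gamma2+2).
\]
Here $\gamma=n$ for $n$ even, and $\gamma=a_1^2-2a_2-n-4$ for $n$ odd. For $n$ odd
and $a_1$ even, \eqref{eq:twist} reduces us to this case, with
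$\gamma=a_1^2+2a_1-2a_2-4$. This proves the first two lines of (iii).

Now let $n=2h$ and $a_1$ be even, and put $b=a_1-a_2-h$. With $(s,t)=(x,y)$ the
group is the quotient of $(\Z/4)^2$ by
\[
(b,0),\qquad(0,h+2),\qquad(0,2b),\qquad(a_1+h,\ a_1+b+2).
\]
It is zero if $h$ is odd, or if $h$ is even and $a_2$ is odd. Let $h$ and $a_2$ be
even. If $h\equiv0\pmod4$, the relations generate the same subgroup as $(a_1,0)$,
$(a_2,0)$ and $(0,2)$. If $h\equiv2\pmod4$, they reduce to $(a_1+a_2+2,0)$ and
$(a_1+2,a_2)$. The remaining lines of (iii) follow.
\end{proof}

\subsection{Corank $4$}
\begin{proof}[Proof of Theorem~\ref{main}(iv), given (i)]
Since $24^3\cdot240=2^{13}\cdot3^4\cdot5$, Theorem~\ref{odd}(i) gives the odd part
of the formula. Localize at $2$, and let $I$ be the $2$-part of $I_4$. Let $j$ be
the fibre of a lift $\theta\colon bo\to bo\langle4\rangle$ of $\psi^3-1$. The map
$\mathbb S\to j$ is onto on homotopy groups, and through degree $7$ its kernel is
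$\Z/2\{\nu^2\}$ \cite{Ma}. So there is an exact sequence
\[
0\to\pi_7T\to j_7T\to\Z/2\xrightarrow{\ \nu^2\ }\pi_6T .
\]
By Proposition~\ref{prop:low}(ii), $|\pi_7T|$ equals $|j_7T|$ if
\eqref{eq:special} holds, and $|j_7T|/2$ otherwise.

Since $bo_7T=0$, the group $j_7T$ is the cokernel of
$\theta\colon\Lambda\to\Lambda'$, where $\Lambda=bo_8T$ and
$\Lambda'=bo\langle4\rangle_8T$. The group $\Lambda$ is torsion-free by
Lemma~\ref{lem:bo}. The group $\Lambda'$ is an extension of $H_4T$ by $H_0T$, and
$\det\theta|_{\Lambda'}=8^3\cdot80$.

The cokernel of $bo_8T\to bu_8T$ embeds in $bo_6T$, which is torsion-free. Hence
$\Lambda_0=\ker\theta$ is the lattice in \eqref{eq:index}, and has index $I$ in
$H_8T$.

Let $\rho$ be the rank of $\Sq^2\colon H^6(T;\F_2)\to H^8(T;\F_2)$. By
Lemma~\ref{lem:bo}, $\rho=3$ if $c_1(W)$ is even and $\rho=2$ otherwise. We have
$\Lambda/\Lambda'=(\tau_{\leq2}bo)_8T$. By the Atiyah--Hirzebruch spectral
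sequence, this group maps onto a subgroup of index $2^\rho$ in $H_8T$. The kernel
is the cokernel of $d_2\colon H_8(T;\pi_1bo)\to H_6(T;\pi_2bo)$, which has order
$2^{4-\rho}$. Therefore $[\Lambda:\Lambda_0\oplus\Lambda']=2^{4-2\rho}I$, and
\eqref{eq:det} gives
\[
|j_7T|=2^{13}\cdot2^{2\rho-4}/I .
\]
The description of the parities of $c_1(W)$ and $c_2(W)$ at the end of
Section~\ref{sec:thom} now gives the formula.
\end{proof}

\section{Existence of rank $n$ representatives}\label{sec:exist}

We prove Theorem~\ref{main}(i). Necessity follows from Theorem~\ref{thm:thomas}.
Conversely, that theorem provides a class $V$ with Chern classes
$a_1,\ldots,a_n,0,\ldots,0$ on $\CP^m$. By Proposition~\ref{prop:euler}(i), the
class $e=e(V,m)$ has zero Hurewicz image, so it is torsion. We must show that
$e=0$.

By Proposition~\ref{prop:low}, $2e=0$, and $e=0$ except possibly in two cases:
\begin{itemize}
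\item $c=2$, with $n$ even and $a_1$ odd;
\item $c=4$, with \eqref{eq:special}.
\end{itemize}
In both cases the torsion subgroup is nonzero, and we lift $e$ to a larger corank
using Proposition~\ref{prop:euler}(ii). We work $2$-locally.

\begin{rmk}
For any $c\leq n$, the order of $e$ is prime to every odd $p$ with $c<p(p-1)$,
since the even stems in this range have no $p$-torsion.
\end{rmk}

\subsection{Corank $2$}
Let $P(z)=\prod_l(z-\delta_l)$. By Lemma~\ref{lem:two} there is an integer $k$
with $8\mid P(k)$. Put $T'=T(V-L^k,m)$ and $e'=e(V-L^k,m)\in\pi_4T'$. For
$j=0,1,2$ we have $c_{n+j}(V-L^k)=\pm k^jP(k)$. So the Hurewicz image of $e'$ is
divisible by $8$.

There is a cofibre sequence $\Phi\to T'\to\Sigma^2T$, where $\Phi$ is a Thom
spectrum over the sphere bundle $S(L^k\otimes H)\simeq\CP^\infty$. It induces a
split short exact sequence on integral homology. Since $e'$ maps to $e$, the
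Hurewicz image of $e'$ lies in $8H_4\Phi$.

The $2$-skeleton of $\Phi$ is $S^0\vee S^2$ or $S^0\cup_\eta e^2$. In both cases
$8$ kills its $2$-local $\pi_3$, so every class in $8H_4\Phi$ is spherical. Thus
$e'$ differs from the image of an element of $\pi_4\Phi$ by a torsion class. But
$\pi_4T'$ is torsion-free by Proposition~\ref{prop:low}(i). Hence $e'$ comes from
$\Phi$, and $e=0$. \qed

\subsection{Corank $4$}
Let $\mathcal E\subset\A$ be the exterior algebra on the Milnor primitives, and
let $\mathcal P=\A/\!/\mathcal E$. Halving degrees identifies $\mathcal P$ with
$\A$. In this subsection cohomology has $\F_2$ coefficients.

\begin{lemma}\label{lem:adams}
Let $Z$ be a connective spectrum of finite type with only even cells. The
inflation map $\Ext^2_{\mathcal P}(H^*Z,\F_2)\to\Ext^2_\A(H^*Z,\F_2)$ is
injective. If the integral Hurewicz image of $w\in\pi_{2k}Z$ is divisible by $8$,
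then $w$ has Adams filtration at least $2$, and its class in $\Ext^2_\A$ is
inflated.
\end{lemma}

\begin{proof}
Consider the Cartan--Eilenberg spectral sequence
\[
\Ext^\sigma_{\mathcal P}\big(H^*Z,\Ext^l_{\mathcal E}(\F_2,\F_2)\big)
\Longrightarrow\Ext_\A^{\sigma+l}(H^*Z,\F_2).
\]
Here $\Ext_{\mathcal E}(\F_2,\F_2)=\F_2[v_0,v_1,\ldots]$, with generators of odd
internal degree. So $d_2=0$, which gives injectivity. Also, only even $\sigma$
contribute to even stems. In an even stem and filtration $l\leq2$, the kernel of
the edge map to $\sigma=0$ is therefore zero for $l<2$, and is the image of
inflation for $l=2$.

The edge map lands in the primitives of $H_*Z\otimes\F_2[v_0,v_1,\ldots]_l$, where
the subscript denotes polynomial degree. Apply the coaction on
$\F_2[v_0,v_1,\ldots]_l$ and then set $v_0=1$ and $v_i=0$ for $i>0$. This is an
injective comodule map to $\mathcal P_*$, since it sends the $v_i$ with $i>0$ to
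polynomial generators. So a primitive is determined by its coefficient of $v_0^l$.

That coefficient is the image of the class in the Adams spectral sequence of
$H\Z\wedge Z$, which collapses. For an element of filtration at least $l$, it
vanishes when the Hurewicz image is divisible by $2^{l+1}$. Apply this for
$l=0,1,2$.
\end{proof}

Assume \eqref{eq:special}. Lemma~\ref{lem:four} provides a class $V'$ of rank
$4d$, with $V-V'$ a sum of line bundles. Put $m'=4d+11\geq m$ and $T'=T(V',m')$.
By that lemma, $e'=e(V',m')$ has Hurewicz image divisible by $8$. Moreover, modulo
$2$ the total Chern class of $V'\otimes H-(m'+1)L$ is a fourth power. The map
$T'\to\Sigma^{14}T$ takes $e'$ to $e$.

Suppose that $e\neq0$. Then $e$ is $\nu^2$ on the bottom cell. Its class in
$\Ext^2_\A(H^*T,\F_2)$ is $h_2^2[U]$, where $[U]$ is the bottom class. There is no
ambiguity from Adams differentials, because $\Ext^0$ vanishes in odd stems.

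Halve all degrees. By Lemma~\ref{lem:adams}, the class
$h_1^2[U]\in\Ext^{2,4}_\A(H^*T,\F_2)$ is the image of a class in
$\Ext^{2,11}_\A(H^*T',\F_2)$. We obtain a contradiction by restricting to the
subalgebra $\A(1)$ generated by $\Sq^1$ and $\Sq^2$.

Let $\mathcal N=\tilde H^*\RP^\infty$. We use three standard facts about $\Ext$
over $\A(1)$, which can be read from the charts in \cite{BC}:
\begin{itemize}
\item the $9$-stem of $\Ext(\F_2,\F_2)$ is concentrated in filtration $5$;
\item the $9$-stem of $\Ext(\mathcal N,\F_2)$ is concentrated in filtration $4$;
\item $h_1^2$ acts nontrivially on the bottom class of $\Ext(\mathcal N,\F_2)$.
\end{itemize}

In $H^*T$, with degrees halved, $\Sq^1U=\ell U$ for a nonzero linear form $\ell$,
and $\Sq^2U=0$. So $\F_2[\ell]U$ is an $\A(1)$-submodule isomorphic to
$\Sigma^{-1}\mathcal N$. Restricting to it shows that $h_1^2[U]\neq0$ over $\A(1)$.

On the other hand, $\Sq^1$ and $\Sq^2$ kill the Thom class of $T'$. So, over
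$\A(1)$,
\[
H^*T'\cong\F_2\oplus\mathcal N\oplus\mathcal N\oplus(\mathcal N\otimes\mathcal N).
\]
The first three summands have $\Ext^{2,11}=0$. For the last, let $\mathcal R$ be
the subquotient of $\F_2[x^{\pm1}]$ with basis $x^{-1},x,x^2,x^3,\ldots$. It is an
extension of $\Sigma^{-1}\F_2$ by $\mathcal N$. The module $\mathcal R$ has no
$Q_1$-homology and $\mathcal N$ has no $Q_0$-homology. By the criterion of Adams
and Margolis \cite{AM}, $\mathcal R\otimes\mathcal N$ is free over $\A(1)$. Hence
\[
\Ext^{2,11}_{\A(1)}(\mathcal N\otimes\mathcal N,\F_2)\cong
\Ext^{3,12}_{\A(1)}(\mathcal N,\F_2)=0 .
\]
Thus $\Ext^{2,11}_{\A(1)}(H^*T',\F_2)=0$, a contradiction. So $e=0$, and
Theorem~\ref{main} is proved. \qed

\appendix
\section{Consequences of the Schwarzenberger conditions}\label{app}

Let $a_1,\ldots,a_m$ be integers, and write
$1+\sum a_ix^i=\prod_{l=1}^m(1+\delta_lx)$. The condition $S_m$ requires that
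$\sum_l\binom{\delta_l}{r}\in\Z$ for $2\leq r\leq m$.

\begin{thm}[{\cite[Theorem A]{Th}}]\label{thm:thomas}
The integers $a_1,\ldots,a_m$ are the Chern classes of a stable bundle on $\CP^m$
if and only if they satisfy $S_m$.
\end{thm}

Let $V=\sum n_kL^k$ have rank $n$ and Chern classes $a_1,\ldots,a_n,0,\ldots,0$ on
$\CP^{n+c}$. Put
\[
P(z)=\prod_{l=1}^n(z-\delta_l)=z^n-a_1z^{n-1}+\cdots .
\]
By Newton's identities, $\sum n_kk^i=\sum_{l\leq n}\delta_l^i$ for
$0\leq i\leq n+c$. Since $P$ vanishes at each $\delta_l$, it follows that
\begin{equation}\label{eq:moment}
\sum_kn_k\,g(k)P(k)=0\quad\text{for every polynomial $g$ of degree at most $c$.}
\end{equation}
From now on $\bar n_0$ and $\bar n_1$ refer to the prime $2$. Thus
$c(V)\equiv(1+x)^{\bar n_1}\pmod2$.

\begin{lemma}\label{lem:two}
If $c=2$, $n$ is even and $a_1$ is odd, then $8\mid P(k)$ for some $k\in\Z$.
\end{lemma}

\begin{proof}
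Both $\bar n_0$ and $\bar n_1$ are odd. Taking $g=z-1$ and $g=z$ in
\eqref{eq:moment} shows that $P(0)$ and $P(1)$ are even. If $P'(0)$ is odd,
Hensel's lemma finishes the proof.

Otherwise $P(k)\equiv P(0)\pmod4$ for all even $k$. Taking $g=(z-1)^2$ gives
$\sum_{k\text{ even}}n_kP(k)\equiv0\pmod8$. Since $\bar n_0$ is odd, this first
forces $4\mid P(0)$. It then rules out $P(k)\equiv4\pmod8$ for all even $k$.
\end{proof}

Now let $c=4$ and $n\geq4$, and assume \eqref{eq:special}. Let
$r_i\in\{0,1,2,3\}$ be the residue of $\bar n_i$ modulo $4$. Then $(r_0,r_1)$ is
$(2,2)$, $(2,3)$ or $(3,2)$. Write $\bar n_1=4b+r_1$ and $n=4d+r_0+r_1$, so that
$d\geq0$.

\begin{lemma}\label{lem:four}
There is a sum $E$ of $r_0$ line bundles $L^k$ with $k$ even and $r_1$ line
bundles $L^k$ with $k$ odd such that $V'=V-E$ satisfies
\[
c_j(V')\equiv0\pmod8\qquad\text{for }4d<j\leq4d+11 .
\]
\end{lemma}

\begin{proof}
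\emph{Step 1: $c(V)$ modulo $8$.} Put $z_i=x/(1+ix)$ for $i=0,1$. Then
$1+kx=(1+ix)(1+(k-i)z_i)$. Modulo $8$,
\[
\prod_{k\equiv i\,(2)}\big(1+(k-i)z_i\big)^{n_k}\equiv1+\epsilon_iz_i+f_iz_i^2,
\qquad\epsilon_i=\sum_{k\equiv i\,(2)}n_k(k-i),
\]
where $2\mid\epsilon_i$ and $4\mid f_i$. Hence
$c(V)\equiv h(x)(1+x)^{4b}\pmod8$, where
\[
h(x)=\sum_jh_jx^j=\prod_{i=0,1}(1+ix)^{r_i}(1+\epsilon_iz_i+f_iz_i^2).
\]
This is a polynomial of degree at most $r_0+r_1\leq5$. Since
$h\equiv(1+x)^{r_1}\pmod2$, the coefficient $h_2$ is odd.

\emph{Step 2: a gap in $(1+x)^{4b}$.} Let $C_j=\binom{4b}j$, and let
$J=(8,C_{4d+4},C_{4d+8})\subset\Z_{(2)}$. Apply the recursion
$(j+1)C_{j+1}=(4b-j)C_j$ downwards from $C_{4d+4}$, and upwards from $C_{4d+4}$
and $C_{4d+8}$. It shows that $C_j\in2J$ whenever $4d<j<4d+12$ and $4\nmid j$.

Both $4d+6$ and $4d+8$ lie in the range $n<j\leq n+4$, where $c_j(V)=0$. So
\[
h_2C_{4d+4}\equiv0,\qquad C_{4d+8}+h_4C_{4d+4}\equiv0\pmod{(8)+2J}.
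\]
By Nakayama's lemma, $J=(8)$. Put $\Gamma(x)=\sum_{j\leq4d}C_jx^j$. We have shown
that
\[
(1+x)^{4b}\equiv\Gamma(x)\pmod{8,\ x^{4d+12}} .
\]
Modulo $2$, $\Gamma$ is a polynomial in $x^4$. With $R(z)=z^{4d}\Gamma(-1/z)$ we
also obtain
\begin{equation}\label{eq:factor}
P(z)\equiv R(z)\prod_{i=0,1}(z-i)^{r_i-2}\big((z-i)^2-\epsilon_i(z-i)+f_i\big)
\pmod8 .
\end{equation}

\emph{Step 3: the choice of $E$.} For each $i$ we choose $r_i$ line bundles $L^k$,
whose offsets $k-i$ are as follows, padded with zeros:
\begin{itemize}
\item $\epsilon_i$, if $8\mid f_i$;
\item $2,\ \epsilon_i-2$, if $f_i\equiv4\ (8)$ and $4\mid\epsilon_i$;
\item $2,\ 2,\ \epsilon_i-4$, if $f_i\equiv4\ (8)$, $\epsilon_i\equiv2\ (4)$ and
$r_i=3$.
\end{itemize}
In these cases $\prod(1+(k-i)z_i)\equiv1+\epsilon_iz_i+f_iz_i^2\pmod8$. The
remaining case is $f_i\equiv4\ (8)$, $\epsilon_i\equiv2\ (4)$ and $r_i=2$. We call
such an $i$ \emph{exceptional}, and use the offsets $\epsilon_i,0$. Then
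\[
c(V')\equiv\Gamma(x)\Big(1+4\sum_{i\text{ exceptional}}z_i^2\Big)
\pmod{8,\ x^{4d+12}} .
\]

It suffices to show that $R(i)$ is even for each exceptional $i$. Indeed, work
modulo $2$. If $R(0)$ is even, then $\Gamma$ has degree at most $4d-4$. If $R(1)$
is even, then $1+x^4$ divides $\Gamma$. In either case $z_i^2\Gamma$ is a
polynomial of degree at most $4d$.

Suppose then that $i$ is exceptional and $R(i)$ is odd. By \eqref{eq:factor},
$P(k)\equiv4\pmod8$ for $k\equiv i\pmod2$, and $P(k)$ is even for all other $k$.
Take $g=(z-i)(z-i-1)(z-i-3)$ in \eqref{eq:moment}. If $k\not\equiv i$, then
$16\mid g(k)P(k)$. If $k\equiv i$, then $g(k)P(k)\equiv4(k-i)\pmod{16}$. So
$16\mid4\epsilon_i$, contradicting $\epsilon_i\equiv2\pmod4$.
\end{proof}

\end{document}
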